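\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\Lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\BF}{\mathrm{BF}}
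\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\RG}{R\Gamma}
\newcommand{\Dcris}{\mathbb{D}_{\rm cris}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title[Symmetric squares and the Kubota--Leopoldt factor]{Rank-two Euler systems for symmetric squares and the Kubota--Leopoldt factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight at least $2$, $\chi$ a Dirichlet character and $p$ an odd prime. With no further hypothesis, $\Sym^2f\otimes\chi$ has a non-trivial rank-two Euler system with values in Rubin's lattices. Suppose that $f$ is not CM and that $p\geq5$ is a good prime at which the Hecke polynomial has distinct roots. We prove that the Beilinson--Flach elements of $f\otimes f\otimes\chi$, divided by a Kubota--Leopoldt $p$-adic $L$-function, come from a single rank-two system for the symmetric square. Its denominators are bounded if the residual symmetric square is absolutely irreducible. We also show that Rubin's lattices cannot be replaced by exterior squares.
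\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article strengthens the main theorem of B\"uy\"ukboduk and Lei \cite{BL} on rank-two Euler systems for symmetric squares. Let $p$ be an odd prime, $f$ a cuspidal newform of weight $k+2\ge2$ and level $N$, and $\chi$ a Dirichlet character of conductor $N_\chi$. Let $E/\Qp$ be a sufficiently large finite extension, with ring of integers $\cO$ and maximal ideal $\fp$. Choose a stable lattice $R_f$ in Deligne's representation $W_f$ and put
\[
T=\Sym^2R_f^*(\chi),\qquad V=T[1/p],\qquad \Psi=\textstyle\bigwedge^2W_f^*(\chi).
\]
Let $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)$ and let $\omega$ be the Teichm\"uller character. Fix $i_0$ with $\chi(-1)(-1)^{i_0}=-1$, let $\LL\cong\cO[[X]]$ be the $\omega^{i_0}$-component of $\cO[[\Gamma]]$, and set $\TT=T\otimes\LL^\iota$. The superscript $\iota$ means that $G_\QQ$ acts by the inverse of the tautological character. The $(-1)$-eigenspace of complex conjugation on $\TT$ has rank two. The module $\TT$ of \cite{BL} is the case where $\chi$ is even and $i_0=j-1$.

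Let $S$ be the set of primes dividing $pNN_\chi$, and $\cR$ the set of square-free positive integers prime to $S$. For $m\in\cR$, let $\QQ(m)$ be the maximal $p$-subextension of $\QQ(\mu_m)$ and $\Delta_m$ its Galois group. Put $\LL_m=\LL[\Delta_m]$, with total ring of fractions $\cQ_m$, and $H^1_m=H^1(\QQ(m),\TT)$. Rubin's lattice \cite{Rub96}, or the exterior bidual, is
\[
\textstyle\bigcap^2H^1_m=\bigl\{z\in\cQ_m\otimes\bigwedge^2H^1_m:\ (\xi\wedge\xi')(z)\in\LL_m\text{ for all }\xi,\xi'\in\Hom_{\LL_m}(H^1_m,\LL_m)\bigr\}.
\]
It equals $\bigwedge^2H^1_m$ when $H^1_m$ is free. A \emph{rank-two Euler system} is a family $z_m\in\bigcap^2H^1_m$ such that
\begin{equation}\label{eq:ES}
\cor^{\otimes2}(z_{m\ell})=P_\ell(\Fr_\ell)\,z_m,\qquad P_\ell(t)=\det\bigl(1-t\,\Fr_\ell\mid V^*(1)^{I_\ell}\bigr),
\end{equation}
where $\Fr_\ell$ is the geometric Frobenius.

Theorem A of \cite{BL} asserts that a non-zero such family exists when $m$ runs over products of Kolyvagin primes. It assumes $p\ge7$, $p>k+1$, $p\nmid NN_\chi$, $a_p(f)=0$, a big image hypothesis (Im), two conditions $(\Psi_1)$, $(\Psi_2)$ on $\chi$, and the vanishing (SD) of a dual Selmer group. None of these is needed. Let $\mathcal X$ be the kernel of $H^2(\ZZ[1/S],\TT)\to\bigoplus_{v\in S\setminus\{p\}}H^2(\QQ_v,\TT)$.

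\begin{lthm}\label{thmA}
For every $f$, $\chi$ and odd $p$, there is a rank-two Euler system $(b_m)_{m\in\cR}$ such that $b_m$ is non-zero at every character of $\Delta_m$, and $\Char(\bigcap^2H^1_1/\LL b_1)=\Char(\mathcal X)$.
\end{lthm}

The system $(b_m)$ is the determinantal one of Burns and Sano \cite{BS}. Our observation is that a theorem of Newton and Thorne \cite{NT} makes it non-degenerate. Its construction does not involve $L$-values. The prediction of \cite{PR} and \cite{LLZ14}, made precise in \cite[Conjecture 3.5.1]{BLLV}, asks for more: a rank-two system that accounts for the Beilinson--Flach elements. Our main result concerns this prediction, under the following hypotheses.
\begin{itemize}
\item[\textbf{(Reg)}] $f$ is not CM, $p\ge5$, $p\nmid NN_\chi$, and the roots $\alpha,\beta$ of the Hecke polynomial of $f$ at $p$ are distinct.
\item[\textbf{(Irr)}] $T/\fp T$ is absolutely irreducible.
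\end{itemize}
Both follow from the hypotheses of \cite{BL}. Let $\Xi\subset\{\alpha,\beta\}$ be the set of roots of valuation less than $k+1$. Fix $c>1$ prime to $6pNN_\chi$, and let $\cR_c$ consist of those $m\in\cR$ prime to $6c$. For $\lambda,\mu\in\Xi$, we recall in \S\ref{sec:BF} the tempered Beilinson--Flach class $\BF^{\lambda,\mu}_m$, the Perrin-Riou functional $\cL^{\lambda,\mu}_m$, and the Kubota--Leopoldt $p$-adic $L$-function $\theta_m$ of $\Psi$. A functional $\xi$ acts on rank-two elements by $\xi(y\wedge y')=\xi(y)y'-\xi(y')y$.

\begin{lthm}\label{thmB}
Assume \textup{\textbf{(Reg)}}.
\begin{itemize}
\item[(i)] There is a unique $(u_m)\in\varprojlim_{m\in\cR_c}\LL_m[1/p]$ such that the classes $z_m=u_mb_m$ satisfy
\[
\BF^{\lambda,\mu}_m=\theta_m\cdot\cL^{\lambda,\mu}_m(z_m)\qquad\text{for all }m\in\cR_c\text{ and }\lambda,\mu\in\Xi.
\]
In particular, if $z_1\ne0$, then $\Char(\mathcal X)$ divides the index of $z_1$ in $(\bigcap^2H^1_1)[1/p]$.
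\item[(ii)] If \textup{\textbf{(Irr)}} also holds, there is an integer $C$ with $p^Cu_m\in\LL_m$ for all $m$. Thus $(p^Cz_m)_{m\in\cR_c}$ is a rank-two Euler system.
\end{itemize}
\end{lthm}

The main point is the division by $\theta_m$. Beilinson--Flach elements belong to $V\oplus\Psi$, so their norm relations have degree four, and their regulator contains a Kubota--Leopoldt factor \cite{Das}. This factor remains in the divisibilities of \cite{LZ19}, \cite{BLV} and \cite{KRV}; the last of these calls the difficulty a ``reducibility obstruction''. Theorem~\ref{thmB} removes the factor from the classes themselves, and gives the cubic relation \eqref{eq:ES} at every prime in $\cR_c$. It allows any $a_p(f)$, and it includes the untwisted symmetric square and the adjoint.

The classes in \cite{BL} are placed in $\bigwedge^2H^1_m$, and Theorem 3.2 there states that $H^1_m$ is free. Our last result shows that this has to be corrected.

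\begin{lthm}\label{thmC}
Suppose that $f$ is not CM. Let $\tau\in G_{\QQ(\mu_{p^\infty})}$ be such that $T/(\tau-1)T\cong\cO$ and $\Psi(\tau)\not\equiv1\bmod\fp$. Let $\mathcal P$ be a set of primes outside $S$ containing almost all $\ell\equiv1\bmod p$ for which some arithmetic Frobenius agrees with $\tau$ on $T$ and on $\Psi$ modulo $\fp$. If elements $z_m\in\bigwedge^2H^1_m$, indexed by the square-free products of primes in $\mathcal P$, satisfy \eqref{eq:ES}, then they are all torsion.
\end{lthm}

\begin{remark}
In \cite{BL}, such a $\tau$ is supplied by $(\Psi_1)$ and (Im). The rank-one condition in \cite[Definition 3.1]{BL} must be read modulo $\fp$, since by purity no prime satisfies it literally. The Kolyvagin primes then form a set $\mathcal P$ as above. By Theorems~\ref{thmA} and~\ref{thmC}, the modules $H^1_m$ are not all free, and the theorem of \cite{BL} holds once $\bigwedge^2$ is replaced by $\bigcap^2$. We use no result of that paper.
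\end{remark}

To prove Theorem~\ref{thmB}, we move one copy of $f$ in a Coleman family. The nearby convolutions are irreducible, so an Euler system argument bounds their whole Selmer group. In the limit we obtain a bound for $V\oplus\Psi$, to which $\Psi$ contributes exactly $\theta_m$. Palvannan \cite{Pal} studied such a specialisation for ordinary main conjectures. A lower bound for the growth of Perrin-Riou's regulator then shows that $u_m$ is bounded, and a second Euler system argument, at the prime $\fp\LL$, makes the bound uniform in $m$.

Euler system bounds for non-ordinary convolutions are proved in \cite{LZ25}, and equivariant bounds in \cite{BB}, using Kolyvagin systems. We use Bockstein maps at tame primes instead, because an element such as $\tau$ need not exist. Xu \cite{Xu} develops this method at $\fp\LL$ and credits it to Fan--Wan and to a manuscript of OpenAI. We prove the variant we need, with group ring coefficients, local conditions and points of characteristic zero. Ultrafilters are used as in \cite{Swe,LZ25}.

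Three questions remain open here. We do not prove that $u_1$ is a unit up to explicit factors, which would be the main conjecture. We do not remove \textbf{(Irr)} from Theorem~\ref{thmB}(ii). Finally, $z_1\neq0$ if and only if $\BF_1^{\lambda,\mu}\ne0$. For what is known about this see \cite{LZ19} and \cite[\S2.2]{BLV}; we neither prove nor assume it.

\section{Beilinson--Flach elements and Perrin-Riou functionals}\label{sec:BF}

We enlarge $E$ freely when working with a given character. Let $G_m$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$, $m$ and $\infty$, and let $\TT_m=\TT\otimes\cO[\Delta_m]^\iota$. Iwasawa cohomology classes are unramified away from $p$, so $H^1_m=H^1(G_m,\TT_m)$.

Let $\cH\supset\LL$ be the ring of analytic functions on the disc $|X|<1$, whose points $x$ are characters of $\Gamma$. Write $|\cdot|_n$ for the multiplicative supremum norm on $|X|\le p^{-1/p^n}$. Let $\cO_\cE$ be the completion of $\LL_{(\fp)}$ and $\cE$ its fraction field. On $\Frac\LL$, the norms $|\cdot|_n$ converge to the norm of $\cE$. For a character $\eta$ of $\Delta_m$, we write $y(\eta)$ and $y(\eta,x)$ for specialisations, and $V_{\eta,x}=V\otimes\eta^{-1}x^{-1}$. The cyclotomic character $\cyc$ has Hodge--Tate weight $1$.

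We assume \textbf{(Reg)} in the rest of this section.

\subsection{The functionals}
Choose $\vp$-eigenvectors $v_\lambda\in\Dcris(W_f)$ for $\lambda\in\Xi$. By weak admissibility they lie outside the line $\Fil^1=E\omega_f$. We scale them to have the same image modulo that line, and regard $v_\lambda v_\mu$ as a vector in $\Dcris(V^*)$. Its eigenvalue has valuation $h=v_p(\lambda\mu)$.

Let $\NN$ be the Wach module of $T$, over $\cO[[\pi]]$. With $d_0=2k+2$, we have
\begin{equation}\label{eq:wach}
\NN\subset\vp^*\NN,\qquad \vp(\pi)^{d_0}\vp^*\NN\subset\pi^{d_0}\NN.
\end{equation}
For $F/\Qp$ finite and unramified, $H^1_{\rm Iw}(F(\mu_{p^\infty}),T)=(\cO_F\otimes\NN)^{\psi=1}$ by \cite[Theorem A.3]{Ber03}. Perrin-Riou's regulator is the map $1-\vp$ to $\cO_F\otimes(\vp^*\NN)^{\psi=0}$, followed by the inverse Mellin transform. The $\omega^{i_0}$-part of $(\vp^*\NN)^{\psi=0}$ is free of rank three over $\LL$ \cite[Theorem 3.5]{LLZ10}. Fix a basis of it, and trace-compatible normal integral bases of the fields $\QQ(m)$ as in \cite[\S3.3]{BLLV}. Then $1-\vp$ gives maps
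\[
\col_m=(\col_{m,1},\col_{m,2},\col_{m,3}):H^1(\Qp,\TT_m)\longrightarrow\LL_m^3
\]
compatible with corestriction. Pairing the regulator with $v_\lambda v_\mu$ gives
\[
\cL_m^{\lambda,\mu}=\textstyle\sum_ia_i\,\col_{m,i},
\]
where $a=(a_1,a_2,a_3)\in\cH^3$ depends on $\lambda,\mu$ but not on $m$. We apply these maps to global classes through localisation at $p$.

Let $x=\cyc^j\vartheta$, with $j\ge0$ and $\vartheta$ of finite order and conductor $p^n>1$. Identify $\Fil^0\mathbb D_{\rm dR}(V_{\eta,x})$ with $\Fil^{-j}\Dcris(V)$. By \cite[Appendix B]{LZ14},
\begin{equation}\label{eq:interp}
\cL_m^{\lambda,\mu}(y)(\eta,x)=\gamma_{\eta,x}\,(\lambda\mu)^{-n}\,\langle\exp^*y(\eta,x),v_\lambda v_\mu\rangle,
\end{equation}
where $\gamma_{\eta,x}\neq0$ does not depend on $y$, $\lambda$ or $\mu$.

Part (iii) of the next lemma is in the spirit of \cite{CT}.

\begin{lemma}\label{lem:growth}
\textup{(i)} $\col_m\otimes\cO_\cE$ is bijective.

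\textup{(ii)} $|a_i|_n=O(p^{hn})$.

\textup{(iii)} If $w\in(\Frac\LL)^3$ and $a\cdot w\ne0$, then $\limsup_np^{-hn}|a\cdot w|_n>0$.
\end{lemma}

\begin{proof}
The kernel of $1-\vp$ is a submodule of $T$. Its image contains every $y\in\cO_F\otimes\pi^{d_0+1}\NN$ with $\psi y=0$, since $\sum_n\vp^ny$ converges by \eqref{eq:wach}. So the kernel and cokernel are finitely generated over $\Zp$, which proves (i).

The Mellin transform preserves the growth conditions $O(p^{hn})$ and $o(p^{hn})$, by Amice's theorem \cite{Col}. We may therefore work with functions of $\pi$. For $y\in\vp^*\NN$ put $\|y\|_n=p^{-hn}|\langle y,v_\lambda v_\mu\rangle|_n$. As $|\vp g|_n=|g|_{n-1}$, we have
\[
\|\vp y\|_n=\|y\|_{n-1}\quad(y\in\NN),\qquad \|gy\|_n\le\|y\|_n\quad(g\in\cO[[\pi]]).
\]
Since $\NN\subset\vp^*\NN$, the supremum of $\|\cdot\|_n$ on $\vp^*\NN$ does not increase with $n$. This proves (ii).

For (iii), take $y$ with $\langle y,v_\lambda v_\mu\rangle\ne0$. After multiplying by $\vp(\pi)^{d_0}$, we may suppose that $y$ lies in the $\vp$-stable noetherian module $\pi^{d_0}\NN$. Then $\vp^dy=\sum_{i<d}g_i\vp^iy$ for some $d\geq1$ and $g_i\in\cO[[\pi]]$. Hence $\|y\|_{n-d}\le\max_{0\le i<d}\|y\|_{n-i}$. The maximum of $d$ consecutive terms of the positive sequence $\|y\|_n$ is thus non-decreasing.
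\end{proof}

\subsection{The Kubota--Leopoldt factor}
Let $\theta_m\in\cQ_m$ be the Stickelberger element with the following property. If $\rho$ is a character of $\LL_m$ for which the odd character $\Psi^*(1)\rho$ has finite order, then $\rho(\theta_m)$ is $L(\Psi^*(1)\rho,0)$ without its Euler factors at $mp$. The image of $\theta_{m\ell}$ in $\cQ_m$ is $E_\ell(\Fr_\ell)\theta_m$, where $E_\ell$ is the Euler polynomial of $\Psi^*(1)$.

By Ferrero--Washington \cite{FW}, $\theta_m$ is a unit of $\cO_\cE[\Delta_m]$. We use the theorem of Mazur--Wiles \cite{MW} in the following form. Let $\eta$ have conductor $m$, let $A$ be the completed local ring of $\cH$ at $x$, and put $\Psi_A=\Psi\eta^{-1}\otimes A^\iota$. Then the cohomology of $\Psi_A$ is torsion, and
\begin{equation}\label{eq:MW}
\ord_x\theta_m(\eta)=\len H^2(G_m,\Psi_A)-\len H^1(G_m,\Psi_A)-\sum_{v\in S\setminus\{p\}}\len H^2(\QQ_v,\Psi_A).
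\end{equation}

\subsection{The classes}
Fix $\lambda,\mu\in\Xi$. Let $\mathcal G$ be the Coleman family through the $\mu$-stabilisation of $f$, over a small closed disc $U\ni k$, and put $\mathbf W=W_f^*\otimes W_{\mathcal G}^*(\chi)$. The fibre of $\mathbf W$ at $k$ is $V\oplus\Psi$. Its fibre at a large integer $k'\in U$ is $W_f^*\otimes W_g^*(\chi)$, for a newform $g$ of weight $k'+2$ and level dividing $N$.

Take the class of \cite[Theorem 5.4.2]{LZ16} at level $mN_\chi$ and specialise the first family at the $\lambda$-stabilisation of $f$. Twisting by $\chi$ and corestricting gives a class in $H^1(\QQ(m),\mathbf W\hat\otimes\cH^\iota)$. In each of the fibres above, we correct the norm relations by \cite[Lemma 9.6.1]{Rub00}, as in \cite[\S3.4]{BLLV}. When $\eta$ has conductor $m$, this only multiplies the $\eta$-component by a unit. We let $\BF_m^{\lambda,\mu}\in\cH\otimes_\LL H^1_m$ be the projection to $V$ of the class in the fibre at $k$. We need four known properties.

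\begin{itemize}
\item[(BF1)] In each of these fibres, the classes satisfy the Euler system relation of that fibre. At $k$ the Euler polynomial is $P_\ell E_\ell$.
\item[(BF2)] The classes for $V$, and those in a fixed fibre $k'$, are tempered of order $h$, uniformly in $m$. In particular, for some $C$ independent of $m$ and $n$, their restrictions to $|X|\le p^{-1/p^n}$ become integral on multiplication by $p^{C+\lceil hn\rceil}$. See \cite[Propositions 2.3.3, 2.4.5 and 2.4.7, and the proof of Theorem 8.1.4]{LZ16}.
\item[(BF3)] The $(\vp,\Gamma)$-module of $\mathbf W$ has a rank-one quotient $D^{--}$, with a $\Gamma$-fixed basis on which $\vp$ acts as $(\lambda a_p(\mathcal G))^{-1}$ times a root of unity. At $k$ it is dual to the submodule generated by $v_\lambda\otimes v_\mu$. The classes vanish in the cohomology of $D^{--}$ at all primes above $p$. See \cite[\S6 and Theorem 7.1.2]{LZ16}.
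\item[(BF4)] If $\Xi=\{\alpha,\beta\}$ and $x$ has finite order and conductor $p^n>1$, then $(\lambda\mu)^n\BF_m^{\lambda,\mu}(\eta,x)$ is independent of $\lambda$ and $\mu$. See \cite[\S3.4]{BLLV} and \cite[\S2.1]{BLV}.
\end{itemize}
The $\Psi$-component in the fibre at $k$ is torsion, so (BF3) gives $\cL_m^{\lambda,\mu}(\BF_m^{\lambda,\mu})=0$.

\section{Selmer group computations}

\subsection{The determinantal system}

\begin{proposition}\label{prop:WL}
\textup{(i)} For all $f,\chi,p,m$, the module $H^2(G_m,\TT_m)$ is $\LL$-torsion, and $\cQ_m\otimes H^1_m$ is free of rank two over $\cQ_m$.

\textup{(ii)} Under \textup{\textbf{(Reg)}}, localisation at $p$ is injective on $\cQ_m\otimes H^1_m$. For all $\eta$ and all $\lambda,\mu\in\Xi$, the $\eta$-component of $\cL_m^{\lambda,\mu}$ is non-zero on $H^1_m$.
\end{proposition}

\begin{proof}
The rank in (i) follows from the first assertion and the Euler characteristic formula. If $f$ is CM, then $V$ is a sum of twists of a Dirichlet character and of the representation of a newform of weight $2k+3$. In this case (i) follows from Iwasawa's weak Leopoldt theorem and \cite[Theorem 12.4]{Kat}.

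Suppose that $f$ is not CM, and fix $\eta$. Take $x=\cyc^{k+1}\vartheta$ with $\vartheta$ of finite order. Then $V_{\eta,x}=\mathrm{ad}^0W_f\otimes\xi$ with $\xi$ of finite order, and $\xi$ is \emph{even} by our choice of $i_0$. By \cite[Theorem B]{NT}, the adjoint Bloch--Kato Selmer group of a non-CM regular algebraic Hilbert cusp form vanishes, for every $p$. We apply this to the base change of $f$ to the totally real field cut out by $\xi$, and obtain $H^1_{\rm f}(\QQ,V_{\eta,x})=0$.

For almost all $\vartheta$, the local $H^0$ and $H^2$ of $V_{\eta,x}$ vanish at the primes in $S$ and those dividing $m$. The local $H^1$ then vanishes at those primes other than $p$, so
\[
H^1(G_m,V_{\eta,x})\hookrightarrow H^1(\Qp,V_{\eta,x})/H^1_{\rm f}.
\]
The target has dimension $3-1=2$. As $\dim H^1-\dim H^2=2$ globally, this map is bijective and $H^2(G_m,V_{\eta,x})=0$. Hence, locally at $(\eta,x)$, the module $H^2(G_m,\TT_m)$ vanishes and $H^1_m$ is free with fibre $H^1(G_m,V_{\eta,x})$. This proves (i) and the injectivity in (ii).

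Under \textbf{(Reg)} and for ramified $\vartheta$, we have $H^1_{\rm f}=H^1_{\rm g}$ at $p$. So $\exp^*$ maps $H^1(G_m,V_{\eta,x})$ onto the plane $\Fil^{-k-1}\Dcris(V)$. The annihilator of this plane is $E\omega_f^2$, which does not contain $v_\lambda v_\mu$. Now apply \eqref{eq:interp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We follow \cite{BS}. By Proposition~\ref{prop:WL}, $\det^{-1}\RG(G_m,\TT_m)$ is a free $\LL_m$-submodule of rank one in $\cQ_m\otimes\bigwedge^2H^1_m$. Let $\mathcal D_m$ be its product with $\prod_{v\in S\setminus\{p\}}P_v(\Fr_v)^{-1}$.

We claim that $\mathcal D_m\subset\bigcap^2H^1_m$. As $\LL_m$ is Gorenstein, we may check this over its localisation $A$ at a prime of height one. The representation over the residue field of $A$ has no invariants. So the complex has the form $[A^{e+2}\to A^e]$, and its determinant is generated by the vector of maximal minors in $\bigwedge^2A^{e+2}$.

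If the prime contains $p$, each $P_v(\Fr_v)$ is a unit. Every functional on $H^1$ extends to $A^{e+2}$, because the quotient is torsion-free and $A$ is Gorenstein of dimension one. This gives the claim there. Otherwise $A$ is a discrete valuation ring, and the vector of minors has index $\len H^2$ in $\bigwedge^2H^1$. The valuation of $P_v(\Fr_v)$ is the length of the local $H^2$ at $v$. By Poitou--Tate duality, the global $H^2$ surjects onto the sum of these groups over $v\in S\setminus\{p\}$. This proves the claim, and shows that $\mathcal D_1$ has index $\Char(\mathcal X)$.

Base change and the localisation triangle at $\ell$ give $\cor^{\otimes2}\mathcal D_{m\ell}=P_\ell(\Fr_\ell)\mathcal D_m$. Each $P_\ell(\Fr_\ell)$ is a non-zero-divisor, so the $\mathcal D_m$ form an inverse system with surjective transition maps $P_\ell(\Fr_\ell)^{-1}\cor^{\otimes2}$. Generators lift to generators, since the rings are local. Lifting along a cofinal chain in $\cR$ yields compatible generators $b_m\in\mathcal D_m$.
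\end{proof}

\subsection{An Euler system argument}\label{sec:ES}
Fix $m$. Let $G=G_m$, and let $S'$ be the union of $S$ and the primes dividing $m$. We treat two kinds of pairs $(A,M)$.
\begin{itemize}
\item[(a)] $A$ is the completed local ring of $\cH$ at a point $x$, and $M=W_f^*\otimes W_g^*(\chi\eta^{-1})\otimes A^\iota$. Here $f$ and $g$ are non-CM newforms of different weights, unramified outside $S$.
\item[(b)] $A=\cO_\cE[\Delta_m]$, $M=\TT_m\otimes_{\LL_m}A$, and \textbf{(Irr)} holds.
\end{itemize}
Let $\fm$ be the maximal ideal of $A$, and put $K=A/\fm$ and $W=M\otimes_AK$. Each $A/\fm^n$ arises from a compact ring by inverting $p$ or $X$, and continuous cochains are defined accordingly.

For $v\in S'$, let $U_v\to\RG(\QQ_v,M)$ be a local condition. We require $U_v$ to be a complex of finite free modules in degrees $0$ and $1$. After $\otimes K$, the map should be bijective on $H^0$ and injective on $H^1$. Let $C$ be the resulting Selmer complex \cite{Nek}. Then $\Sel=H^1(C\otimes K)$ is a Selmer group in $H^1(G,W)$. We write $\Sel^*\subset H^1(G,W^*(1))$ for the dual Selmer group.

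A class in $H^2(C\otimes K)$ is given by a $2$-cocycle $b$ and local cochains $a_v$ with $da_v=b$. For $y\in\Sel^*$, choose a global cochain $\epsilon$ with $d\epsilon=b\cup y$. Poitou--Tate duality says that
\begin{equation}\label{eq:PT}
\langle(b,a_v),y\rangle=\sum_v\inv_v(a_v\cup y-\epsilon)
\end{equation}
is a perfect pairing between $H^2(C\otimes K)$ and $\Sel^*$.

We assume that $\dim\Sel=e+1$, where $e=\dim\Sel^*$. By Lemma~\ref{lem:image} below, $W$ and $W^*(1)$ have no invariants. So $C\simeq[A^{e+1}\to A^e]$ in degrees $1$ and $2$, with a matrix $D$ over $\fm$. Write $\delta(D)\in H^1(C)$ for its vector of signed maximal minors.

\begin{theorem}\label{thm:ES}
Let $c_r\in H^1(\QQ(r),M)$ be given for all square-free $r$ prime to a fixed integer. Suppose that:
\begin{itemize}
\item[(E1)] $\cor_{\QQ(r)/\QQ}\,c_r=\prod_{\ell\mid r}\det(1-\Fr_\ell\mid M^*(1))\cdot c_1$;
\item[(E2)] if every $v\in S'$ splits completely in $L\subset\QQ(r)$, then the localisations of $\cor_{\QQ(r)/L}\,c_r$ above each $v$ lie in $H^1(U_v)$;
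\item[(E3)] in case \textup{(a)}, for each $n$, the denominators of $c_r\bmod\fm^n$ are bounded independently of $r$.
\end{itemize}
Then $c_1\in A\cdot\delta(D)$.
\end{theorem}

The proof deforms $D$ to a generic matrix and then uses the following lemma.

\begin{lemma}\label{lem:HB}
Let $s=e(e+1)$, and let $\fn$ be the maximal ideal of $A[[t]]=A[[t_1,\dots,t_s]]$. Let $D(t)$ be a matrix over $A[[t]]$ with $D(0)=D$, whose coefficients of $t_1,\dots,t_s$ reduce to a basis of $M_{e\times(e+1)}(K)$. If $D(t)y\equiv0\bmod\fn^n$, then $y(0)\in A\,\delta(D)+\fm^{n-1}A^{e+1}$.
\end{lemma}

\begin{proof}
The entries $Y_{ij}$ of $D(t)$ satisfy $A[[t]]=A[[Y_{ij}]]$, so $\mathrm{gr}_\fn A[[t]]=(\mathrm{gr}_\fm A)[Y_{ij}]$. Over this polynomial ring, the kernel of the generic matrix $Y$ is generated by $\delta(Y)$. This is the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, since for $e\geq1$ the maximal minors of $Y$ generate an ideal of grade two. Suppose that $y\equiv0\bmod\fn^j$ with $j\le n-2$. Its form of degree $j$ lies in that kernel, so subtracting a multiple of $\delta(D(t))$ makes $y\equiv0\bmod\fn^{j+1}$. Iterate, and set $t=0$.
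\end{proof}

For $\nu\le\infty$, put $F_\nu=\QQ(\mu_{p^\nu},v^{1/p^\nu}:v\in S')$. Let $\Omega\subset G$ be the subgroup acting trivially on $F_\infty$ and on $W$. Let $\Sigma$ be the set of $\sigma\in G$ that fix $F_\nu$ and for which $\sigma-1$ is invertible on $W$. Here $\nu=\infty$ in case (a), and $\nu$ is any positive integer in case (b).

\begin{lemma}\label{lem:image}
The representations $W$ and $W^*(1)$ are absolutely irreducible and not isomorphic. For both, restriction from $G$ to $\Omega$ is injective on $H^1$. There are two elements of $\Sigma$ that act differently on $W$.
\end{lemma}

\begin{proof}
Let $G'$ be the image of $G$ in $\mathrm{GL}(W)\times\Zp^\times$. The kernel of $G/\Omega\to G'$ embeds in a power of $\Zp(1)$. It thus has no non-zero equivariant map to an absolutely irreducible representation of dimension greater than one. For the second assertion it is therefore enough to show that $H^1(G',W)=H^1(G',W^*(1))=0$.

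In case (a), the image of the second derived group of $G$ is Zariski dense in $\mathrm{SL}_2\times\mathrm{SL}_2$. This follows from Ribet's theorem for $f$ and $g$ and Goursat's lemma, as the Hodge--Tate weights differ. It gives irreducibility and the last assertion. Next, $W^*(1)\cong W\otimes\xi$ for an odd character $\xi$. An isomorphism $W\cong W\otimes\xi$ would commute with $\mathrm{SL}_2\times\mathrm{SL}_2$, so it would be scalar and $\xi$ would be trivial. Finally, the Lie algebra of $G'$ is reductive and acts semisimply without invariants on both spaces. Its cohomology therefore vanishes, and so does that of $G'$ by Lazard's comparison theorem.

In case (b), irreducibility is \textbf{(Irr)}. Choose $\sigma$ fixing $F_\nu$ and $T/\fp T$, with $\cyc(\sigma)\ne1$. It acts on $W$ and $W^*(1)$ by mutually inverse scalars of infinite order. So these are not isomorphic, and $\sigma,\sigma^2\in\Sigma$. As $\sigma$ is central in $G'$, the cohomology of $G'$ vanishes.
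\end{proof}

Let $c\in\Sel$ and $y\in\Sel^*$. The class $c\cup y\in H^2(G,K(1))$ is locally trivial, hence trivial, because $\ZZ[1/S']$ has class number one. Choose a cochain $\kappa$ with $d\kappa=c\cup y$, and put
\[
\beta_\sigma(c,y)=\kappa(\sigma)-\langle(\sigma-1)^{-1}c(\sigma),y(\sigma)\rangle\qquad(\sigma\in\Sigma).
\]
We make all choices on bases and extend bilinearly.

\begin{lemma}\label{lem:span}
The forms $\beta_\sigma$ span the space of bilinear forms on $\Sel\times\Sel^*$.
\end{lemma}

\begin{proof}
Let $(c^i)$ be a basis of $\Sel$. Suppose that $y^i\in\Sel^*$ satisfy $\sum_i\beta_\sigma(c^i,y^i)=0$ for all $\sigma\in\Sigma$. We must show that each $y^i$ is zero.

Choose $\sigma,\sigma'\in\Sigma$ such that $\Theta=(\sigma-1)^{-1}-(\sigma'-1)^{-1}$ is non-zero on $W$. For $g\in\Omega$ we have $g\sigma\in\Sigma$ and
\[
c(g\sigma)=c(g)+c(\sigma),\qquad\kappa(g\sigma)=\kappa(g)+\kappa(\sigma)-\langle c(g),y(\sigma)\rangle .
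\]
Hence $(\beta_{g\sigma}-\beta_\sigma-\beta_{g\sigma'}+\beta_{\sigma'})(c,y)$ is $-\langle\Theta c(g),y(g)\rangle$ plus an additive function of $g$. Adding the resulting identities for $g$ and $g^{-1}$ gives $\sum_i\langle\Theta c^i(g),y^i(g)\rangle=0$, as $p$ is odd.

By polarisation, the quadratic form $\sum_i\langle\Theta w_i,w_i'\rangle$ vanishes on the $K$-span $Z\subset W^{e+1}\oplus W^*(1)^{e+1}$ of the vectors $(c^i(g),y^i(g))_i$. This span is $G$-stable. By Lemma~\ref{lem:image}, it has the form $W^{e+1}\oplus Z'$. Each coordinate projection of $Z'$ is then a subrepresentation of $W^*(1)$ orthogonal to $\Theta W\ne0$, so it is zero. Thus $y^i|_\Omega=0$, and $y^i=0$.
\end{proof}

In case (a), and again in \S\ref{sec:wedge}, we realise elements of $G$ as limits of Frobenius elements. Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. Suppose that $\sigma_1,\dots,\sigma_s\in G$ fix $\mu_{p^\infty}$. For each $\nu$, choose distinct primes $\ell_i\equiv1\bmod p^\nu$ with arithmetic Frobenius elements tending to $\sigma_i$, and let $r_\nu$ be their product. Let $\chi_i:G_\QQ\to\ZZ/p^\nu$ be a surjection ramified only at $\ell_i$.

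Let $B^\circ$ be a finite flat local $\cO$-algebra with nilpotent elements $t_i$, and let $J$ be a free $B^\circ$-representation of $G$. For $\nu$ large compared with $j$, we may twist $J/p^j$ by $\prod_i(1+t_i)^{\chi_i}$. We form the complex
\begin{equation}\label{eq:limit}
\Bigl(\varprojlim_j\ \prod\nolimits_{\mathcal U}C^\bullet(G_{mr_\nu},J/p^j)\Bigr)[1/p]
\end{equation}
of the twisted modules, and its local analogues. These are complexes of free $B^\circ[1/p]$-modules, compatible with base change. We use the following facts.
\begin{itemize}
\item For fixed $j$, the cohomology groups are finite of order bounded independently of $\nu$, by d\'evissage to the residual representation. So cohomology commutes with the limit, and a sequence of classes with bounded denominators has a limit class.
\item Cup products, local invariants and the reciprocity law pass to the limit. So does the formula \eqref{eq:PT}, summed over $S'$ and the $\ell_i$.
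\item When $t=0$, the unramified and the singular complexes at $\ell_i$ both tend to $[J\xrightarrow{\sigma_i-1}J][1/p]$. If each $\sigma_i-1$ is invertible on $J[1/p]$, these are acyclic, and inflation identifies \eqref{eq:limit} at $t=0$ with $\RG(G,J/(t)J)[1/p]$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
Fix $n\ge2$ and put $B=A[[t]]/\fn^n$. In case (b) take $\nu=n$. By Lemma~\ref{lem:span}, choose $\sigma_1,\dots,\sigma_s\in\Sigma$ such that the $\beta_{\sigma_i}$ form a basis.

In case (b) this is an open condition on the $\sigma_i$, so we take them to be arithmetic Frobenius elements at distinct primes $\ell_i$. With $\chi_i$ as above, the character $\prod(1+t_i)^{\chi_i}$ is well defined with values in $B^\times$. In case (a) we use the limit construction, choosing the $\nu$-th primes to split in $F_\nu$. In both cases each $\chi_i$ is trivial on the decomposition groups at $S'$.

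Twist $M\otimes_AB$ by this character. Let $C_B$ be its Selmer complex, with the conditions $U_v\otimes B$ at $S'$ and no condition at the $\ell_i$. Since $\sigma_i-1$ is invertible on $W$, the unramified and singular complexes at $\ell_i$ are acyclic. So $C_B$ reduces at $t=0$ to $C\otimes A/\fm^n$. As $B$ is artinian, $C_B\simeq[B^{e+1}\to B^e]$ with a matrix $D(t)$ that lifts $D$.

Modulo $\fm$, the coefficient of $t_i$ in $D(t)$ is the Bockstein map $\Sel\to H^2(C\otimes K)$. We compute it by \eqref{eq:PT}. Up to sign, it sends $c$ to the class with $b=\chi_i\cup c$ and $a_v=0$ for $v\in S'$. At $\ell_j$ we have $c=dw_j$, where $w_j=(\sigma_j-1)^{-1}c(\sigma_j)$, so we take $a_{\ell_j}=-\chi_i\cup w_j$. We may take $\epsilon=-\chi_i\cup\kappa$. The pairing with $y$ is therefore
\[
\sum_j\inv_{\ell_j}\bigl(\chi_i\cup(\kappa-w_j\cup y)\bigr).
\]
The cocycle $\kappa-w_j\cup y$ is unramified at $\ell_j$, so only $j=i$ contributes. That term is a fixed unit times the value of the cocycle at Frobenius, which is $\beta_{\sigma_i}(c,y)$. Hence a lift of $D(t)$ to $A[[t]]$ satisfies the hypothesis of Lemma~\ref{lem:HB}.

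Let $r=\prod\ell_i$, and push $c_r$ forward along $A[\Delta_r]\to B$. In case (a), pass to the limit using (E3). By (E2) we obtain an element of $H^1(C_B)=\ker D(t)$. By (E1) its value at $t=0$ is $c_1$ times an element that reduces to $\prod_i\det(1-\sigma_i\mid W)\ne0$, and so is a unit. Lemma~\ref{lem:HB} gives $c_1\in A\,\delta(D)+\fm^{n-1}A^{e+1}$. As $n$ is arbitrary, the theorem follows.
\end{proof}

\section{Division by the Kubota--Leopoldt $p$-adic $L$-function}

Assume \textbf{(Reg)}, and fix $\lambda,\mu\in\Xi$ and a character $\eta$ of $\Delta_m$. By Proposition~\ref{prop:WL}, the kernel of $\cL^{\lambda,\mu}_m$ on the $\eta$-component of $\Frac(\cH)\otimes H^1_m$ is the line spanned by $\cL_m^{\lambda,\mu}(b_m)(\eta)$. By (BF3), there is a unique $u^{\lambda,\mu}(\eta)\in\Frac\cH$ with
\begin{equation}\label{eq:u}
\BF_m^{\lambda,\mu}(\eta)=u^{\lambda,\mu}(\eta)\cdot\theta_m(\eta)\cdot\cL_m^{\lambda,\mu}(b_m)(\eta).
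\end{equation}
The systems $\BF$, $\theta$ and $b$ have Euler polynomials $P_\ell E_\ell$, $E_\ell$ and $P_\ell$. So $u^{\lambda,\mu}(\eta)$ does not depend on $m$.

\subsection{Absence of poles}

\begin{theorem}\label{thm:holo}
We have $u^{\lambda,\mu}(\eta)\in\cH$.
\end{theorem}

\begin{proof}
We may assume that $\eta$ has conductor $m$ and that $u=u^{\lambda,\mu}(\eta)$ is non-zero. Let $\mathbb B$ be a closed disc in $|X|<1$ and put $\cA=\cO(U\times\mathbb B)$. Let $\mathbf M$ be the cyclotomic deformation of $\mathbf W\otimes\eta^{-1}$ over $\cA$, and twist $D^{--}$ in the same way.

We recall some facts from \cite{KPX} and \cite[\S6]{LZ16}. Suppose that $\vp$ acts by a scalar $\gamma$ on a basis of a rank-one $(\vp,\Gamma)$-module. All its cyclotomic twists have $H^2=0$ unless $\gamma\in p^{\ZZ_{\ge0}}$, and $H^0=0$ unless $\gamma\in p^{\ZZ_{\le0}}$. For $D^{--}$, Perrin-Riou's map $1-\vp$ is defined in families, and is bijective in each fibre where $\gamma\notin p^\ZZ$.

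At $k$, the scalar $\gamma$ for $D^{--}$ has valuation $-h\le0$ and complex absolute value $p^{-k-1}$. After shrinking $U$, we therefore have $H^2(D^{--})=0$. Perrin-Riou's map then gives a morphism
\[
\Phi:\RG(G_m,\mathbf M)\longrightarrow\RG(D^{--})\longrightarrow\cA[-1].
\]
Put $C_\Phi=\Cone(\Phi)[-1]$. By (BF3), the Beilinson--Flach class defines a map $\cA[-1]\to C_\Phi$. Let $Z$ be its cone, which is a perfect complex. If $Z$ is generically acyclic on the fibre at $k_1\in U$, and $x\in\mathbb B$, put
\[
I(k_1,x)=\len H^1(Z)-\len H^2(Z)+\sum_{v\in S\setminus\{p\}}\len H^2(\QQ_v,\mathbf M).
\]
Here all cohomology is taken after base change to the completed local ring $A$ of that fibre at $x$. The local cohomology at $v\mid m$ vanishes, since $\eta$ is ramified there.

\emph{Step 1: $I(k,x)=\ord_xu$.} In the fibre at $k$, the restriction of $\Phi$ to the summand $V$ is a non-zero constant times $\cL_m^{\lambda,\mu}$. So $C_\Phi$ is an extension of $\RG(G_m,\Psi_A)$ by the corresponding complex for $V$. By Proposition~\ref{prop:WL} and the assumption $u\ne0$, the complex $Z$ is generically acyclic on this fibre.

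The number $\len H^1(Z)-\len H^2(Z)$ is the valuation of the Beilinson--Flach class relative to $\det^{-1}C_\Phi$. By the definition of $b_m$ and by \eqref{eq:MW}, this lattice is generated by $\theta_m(\eta)\cL_m^{\lambda,\mu}(b_m)(\eta)$ times an element of valuation $\sum_{v\ne p}\len H^2(\QQ_v,\mathbf M)$. The claim follows from \eqref{eq:u}.

\emph{Step 2: $I(k',x)\ge0$ for large integers $k'$ that are $p$-adically close to $k$.} The complex $Z$ is generically acyclic on all but finitely many fibres. The form $g$ at $k'$ is not CM. Indeed, only finitely many CM fields are possible at level $N$, and each has an inert prime $\ell\notin S$ with $a_\ell(f)\ne0$, hence with $a_\ell(g)\ne0$.

The inverse Frobenius eigenvalues on $\Dcris(W_f^*\otimes W_g^*(\chi\eta^{-1}))$ have complex absolute value $p^{(k+k'+2)/2}$. Their valuations are at most $2k+2$ or at least $k'-k$. For $k'>3k+2$, none of them is a power of $p$. So the local complex at $p$ is a free $A$-module in degree one, on which the functional defining $\Phi$ is surjective.

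Let $U_p$ be the kernel of this functional. For $v\ne p$, let $U_v=\tau_{\le1}\RG(\QQ_v,M)$, where $M=\mathbf M\otimes A$. This is a direct summand, as $A$ is a discrete valuation ring. These conditions meet the requirements of \S\ref{sec:ES}, case (a), and the Euler characteristic is $2-1=1$. The $\eta$-components of the classes of level $mr$ satisfy (E1)--(E3) by (BF1)--(BF3).

By Theorem~\ref{thm:ES}, the class of level $m$ is a multiple of $\delta(D)$. Its index in $H^1(C)=H^1(C_\Phi)$ is therefore at least
\[
\len H^2(C)=\len H^2(C_\Phi)-\sum_{v\ne p}\len H^2(\QQ_v,M).
\]
This is the claim.

\emph{Step 3: passage to the limit.} The ring $\cA$ is factorial, and determinants commute with base change. So there are $F_1,F_2\in\cA$, non-zero on the fibre at $k$, such that $\len H^1(Z)-\len H^2(Z)=\ord_x(F_1/F_2)$ on that fibre and on almost all others. Choose $F_3$ in the Fitting ideal of $\bigoplus_{v\in S\setminus\{p\}}H^2(\QQ_v,\mathbf M)$ so that it generates the Fitting ideal on the fibre at $k$. This is possible because $H^2$ commutes with base change and $\cO(\mathbb B)$ is principal.

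By Step 2, $(F_1F_3/F_2)(k')\in\cO(\mathbb B)$ for a sequence of integers $k'$ tending to $k$. The norm on $\cO(\mathbb B)$ is multiplicative and $F_2(k)\ne0$, so these quotients form a Cauchy sequence. Hence $(F_1F_3/F_2)(k)\in\cO(\mathbb B)$. Its order at $x$ is $I(k,x)$, so $u$ has no pole in $\mathbb B$ by Step 1.
\end{proof}

\subsection{Boundedness and independence of the stabilisation}

\begin{proposition}\label{prop:bounded}
The function $u^{\lambda,\mu}(\eta)$ lies in $\LL[1/p]$ and does not depend on $\lambda,\mu\in\Xi$.
\end{proposition}

\begin{proof}
Choose a $\LL$-linear functional $\xi$ on the $\eta$-component of $H^1_m$ that does not kill $\cL_m^{\lambda,\mu}(b_m)(\eta)$. Applying it to \eqref{eq:u} gives
\[
\xi(\BF^{\lambda,\mu}_m(\eta))=u^{\lambda,\mu}(\eta)\,(a\cdot w),\qquad w\in(\Frac\LL)^3,\quad a\cdot w\ne0.
\]
The left side has norm $O(p^{hn})$ by (BF2). By Lemma~\ref{lem:growth}(iii), $|u^{\lambda,\mu}(\eta)|_n$ is bounded along a subsequence. It is non-decreasing in $n$ by Theorem~\ref{thm:holo}, so it is bounded.

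For the second assertion we may assume $\Xi=\{\alpha,\beta\}$, so that both roots have positive valuation. Let $V^+$ be the largest $G_{\Qp}$-subrepresentation of $V\otimes\eta^{-1}$ whose Hodge--Tate weights are all positive. Then $\dim V^+\le1$. Otherwise the quotient would be a crystalline character of weight zero, hence of slope zero.

Berger \cite{Ber05} shows that the local Iwasawa classes lying in $H^1_{\rm g}$ at every finite layer come from $V^+$, up to torsion. Suppose that $\exp^*y(\eta,x)=0$ for each $y\in H^1_m$ and almost all $x$ of finite order. A multiple of $y$ by a non-zero element of $\LL$ then has this property for all such $x$. The localisations would thus span a module of rank at most one, contrary to Proposition~\ref{prop:WL}(ii).

The vector $v_\lambda v_\mu$ does not annihilate the line $\Fil^0\Dcris(V)$. So \eqref{eq:interp} shows that $\cL_m^{\lambda,\mu}(b_m)(\eta,x)\ne0$ for infinitely many $x$ of finite order. By the normalisation of the $v_\lambda$, the value $(\lambda\mu)^n\cL_m^{\lambda,\mu}(b_m)(\eta,x)$ is independent of $\lambda$ and $\mu$. Comparing with (BF4), we see that the bounded functions $u^{\lambda,\mu}(\eta)$ agree at infinitely many points. They are therefore equal.
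\end{proof}

These functions are Galois-equivariant in $\eta$, so they define compatible elements $u_m\in\LL_m[1/p]$. This proves Theorem~\ref{thmB}(i).

\subsection{Uniform denominators}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
Fix $\lambda,\mu$. We first replace $\cL^{\lambda,\mu}$ by a functional with coefficients in $\cO_\cE$. For $w\in(\Frac\LL)^3$, put
\[
\|w\|=\limsup_np^{-hn}|a\cdot w|_n .
\]
By Lemma~\ref{lem:growth}(ii), this extends to a seminorm on the $\cE$-vector space $\cE^3$. Let $Y\subset\cE^3$ be the orthogonal complement of its kernel. All norms on a finite-dimensional space over a complete field are equivalent. So there is a constant $C_1$ with
\begin{equation}\label{eq:norm}
|a'\cdot w|\le C_1\|w\|\qquad\text{for all }a'\in Y\cap\cO_\cE^3,\ w\in\cE^3 .
\end{equation}
For such $a'$, put $\Phi_m=\sum_ia_i'\col_{m,i}$.

By \textbf{(Irr)}, $\RG(G_m,\TT_m)$ is represented by a complex $[P^1_m\to P^2_m]$ of free $\LL_m$-modules. Let $\xi$ be a coordinate for a $\LL$-basis of $P^1_m$, and put $w=(\xi(\theta_m\col_{m,i}(z_m)))_i$. Then $a\cdot w=\xi(\BF_m^{\lambda,\mu})$. By (BF2), $\|w\|$ is bounded independently of $m$ and $\xi$. Now use \eqref{eq:norm} and the fact that $\theta_m$ is a unit of $\cO_\cE[\Delta_m]$. We obtain an integer $C$, independent of $m$ and $a'$, such that
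\[
p^C\Phi_m(z_m)\in\cO_\cE\otimes_\LL H^1_m .
\]

Now fix $m$. By Proposition~\ref{prop:WL}(ii) and Lemma~\ref{lem:growth}(iii), the condition $\Phi_m(b_m)(\eta)=0$ cuts out a proper subspace of $Y$ for each $\eta$. Choose $a'\in Y$ of norm one outside these finitely many subspaces.

We apply Theorem~\ref{thm:ES} in case (b). The local complexes at $v\ne p$ are acyclic, and we take $U_v=0$. At $p$, the local complex is a free module in degree one, on which $\Phi_m$ is surjective by Lemma~\ref{lem:growth}(i). Let $U_p$ be its kernel. Then $A\,\delta(D)=A\,\Phi_m(b_m)$, by expansion of the maximal minors along the row $\Phi_m$.

The classes $c_r=p^C\Phi_{mr}(z_{mr})$ satisfy (E1). They satisfy (E2) because $\Phi_{mr}(c_r)=0$ and the maps $\col$ commute with corestriction. Hence $p^Cu_m\Phi_m(b_m)\in A\,\Phi_m(b_m)$. By the choice of $a'$, the class $\Phi_m(b_m)$ has trivial annihilator. Therefore $p^Cu_m\in\cO_\cE[\Delta_m]\cap\LL_m[1/p]=\LL_m$.
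\end{proof}

\section{Triviality of Euler systems in exterior squares}\label{sec:wedge}

Rubin \cite{Rub96} observed that Stark elements need not lie in the exterior power. For $\TT$, the norm relations alone rule out the exterior square.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that $z_m$ is not torsion. By Proposition~\ref{prop:WL}(i), we can choose $\eta$ and $x$ such that $V'=V_{\eta,x}$ has $H^2(G_m,V')=0$ and $z_m$ has non-zero image in $\bigwedge^2H$, where $H=H^1(G_m,V')$ is a plane. After multiplying $\tau$ by inertia elements at the primes dividing $m$, we may assume $\eta(\tau)=1$.

The eigenvalues of $\tau$ on $V'$ are $\psi\gamma$, $\psi$ and $\psi\gamma^{-1}$. Here $\psi=\Psi(\tau)\ne1$, and $\gamma$ is the ratio of the eigenvalues on $W_f$. The eigenvalue $1$ is simple. Otherwise $\gamma=-1$, so $\tau$ would be semisimple with two-dimensional coinvariants.

We need four elements congruent to $\tau$. First, the elements of the derived group that are trivial on $R_f/\fp$ have Zariski dense image in $\mathrm{SL}_2$. Multiplying $\tau$ by one of them gives $\tau_0$ such that $\tau_0-1$ is invertible on $V'$.

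Next, let $\Omega\subset G_m$ be the subgroup acting trivially on $V'$, $V$, $\Psi$ and $\mu_{p^\infty}$. Restriction to $\Omega$ is injective on $H$, by the Lie algebra argument of Lemma~\ref{lem:image}. As $V'$ is absolutely irreducible, the maps $y\mapsto y(g)$ for $g\in\Omega$ span $\Hom(H,V')$. So the linear forms
\[
H\longrightarrow V'/(\tau-1)V',\qquad y\longmapsto y(g\tau)\qquad(g\in\Omega)
\]
make up a translate of a Zariski dense subgroup of $H^*$. Choose $\tau_1,\tau_2,\tau_3\in\Omega\tau$ whose forms $\xi_1,\xi_2,\xi_3$ are pairwise independent.

We use the limit construction of \S\ref{sec:ES}. For each $\nu$, choose primes $q_1,q_2,q_3\equiv1\bmod p^\nu$ with Frobenius elements tending to $\tau_0$, and associated characters $\chi_1,\chi_2,\chi_3$. Then choose primes $\ell_1,\ell_2,\ell_3\equiv1\bmod p^\nu$ such that the arithmetic Frobenius at $\ell_j$ tends to $\tau_j$ and has image $\delta_{ij}$ under $\chi_i$. These conditions are independent, because $\chi_i$ is totally ramified at $q_i$. All six primes can be taken in $\mathcal P$. Put $q=q_1q_2q_3$ and $l=\ell_1\ell_2\ell_3$.

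Let $B=E[t_1,t_2,t_3]/(t)^4$. Let $H_B$ be the limit of the first cohomology of $G_{mq}$ with coefficients in $V'\otimes B$, twisted by $\prod(1+t_i)^{\chi_i}$. At $t=0$, the limit complex has cohomology $H$ in degree one and none in other degrees. So $H_B$ is free of rank two over $B$. Modulo each power of $p$ the groups involved have bounded order, so exterior squares and images commute with the limit. Thus $z_{mq}$ has a limit $z_B\in\bigwedge^2H_B$. By \eqref{eq:ES} it reduces to $\det(1-\tau_0\mid V')^3z_m(\eta,x)\ne0$, so it is a generator.

The element $\tau_j(1+t_j)-1$ acts on $V'\otimes B$ with cokernel $B/(t_j)$, and its determinant is $t_j$ times a unit. Evaluation at the Frobenius of $\ell_j$ therefore gives a map $\tilde\xi_j:H_B\to B/(t_j)$ lifting $\xi_j$. Let $H'$ be the common kernel of these three maps.

Classes in $H^1_{mql}$ are unramified above $\ell_j$, while the ramification degree of $\QQ(mql)/\QQ(mq)$ there is divisible by $p^\nu$. So their corestrictions are $p^\nu$ times an unramified class locally at $\ell_j$, and any limit of such corestrictions lies in $H'$. Since $z_{mql}\in\bigwedge^2H^1_{mql}$, the relation \eqref{eq:ES} gives
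\[
t_1t_2t_3\,z_B\in\textstyle\mathrm{im}\bigl(\bigwedge^2H'\to\bigwedge^2H_B\bigr).
\]

Expand $y\in H'$ in a basis of $H_B$. Its constant term is killed by every $\xi_j$, so it vanishes. Its coefficient of $t_i$ is then killed by the two forms $\xi_j$ with $j\ne i$, so it vanishes too. Hence $H'\subset(t)^2H_B$, and the image of $\bigwedge^2H'$ lies in $(t)^4\bigwedge^2H_B=0$. But $t_1t_2t_3\ne0$ in $B$, a contradiction.
\end{proof}

\end{document}
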